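\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\Case}[1]{\par\medskip\noindent{\bf Case #1}\ }

\title{{\large\bf List $4$-colouring of planar graphs with separation only on offensive triangles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $G$ is a planar graph, or more generally a $K_5$-minor-free graph, and $L$ gives each vertex at least four colours. Call an edge $xy$ dangerous if $|L(x)\cap L(y)|\ge 3$ and $|L(x)\cap L(y)\cap L(z)|\ge 2$ for some triangle $xyz$. This paper shows that $G$ is $L$-colourable whenever both ends of every dangerous edge have at least five colours. This contains both Zhu's theorem that planar graphs are $(4,2)$-choosable and Thomassen's theorem that they are $5$-choosable. It also shows that lists of size four suffice, with no condition on the edges, if the three lists of each triangle have at most one colour in common.

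\noindent{\bf Keywords:} list colouring; separation; planar graph; $K_5$-minor-free graph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em $k$-list assignment} $L$ of a graph $G$ gives every vertex $v$ a set $L(v)$ of at least $k$ colours. An {\em $L$-colouring} is a proper colouring in which every vertex receives a colour from its list. If one exists for every $k$-list assignment, then $G$ is {\em $k$-choosable}. If one exists for every $k$-list assignment in which adjacent vertices share at most $s$ colours, then $G$ is {\em $(k,s)$-choosable}.

Thomassen \cite{Tho} proved that planar graphs are $5$-choosable, and Voigt \cite{Voigt} found one that is not $4$-choosable. An example of Mirzakhani \cite{Mir} is not even $(4,3)$-choosable. Kratochv\'{\i}l, Tuza and Voigt \cite{KTV} showed that planar graphs are $(4,1)$-choosable and asked about the remaining case $(4,2)$.

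Smith-Roberge \cite{SR} proved that a planar graph is $L$-colourable if $L$ is a $4$-list assignment with both of the following properties:
\begin{itemize}
\item the two lists on any edge have at most two common colours;
\item the three lists on any triangle have at most one common colour.
\end{itemize}
(She also allowed exceptional triangles, provided that they all meet one clique.) Zhu \cite{Zhu} then showed that the first property is enough, so planar graphs are $(4,2)$-choosable.

This paper shows that the second property is also enough, and that different triangles may rely on different properties. Moreover, both properties may fail, as long as the vertices responsible for the failure have a fifth colour.

\begin{definition}
Assume $L$ is a list assignment of $G$. An edge $xy$ is {\em heavy} if $|L(x)\cap L(y)|\ge 3$. A triangle $xyz$ is {\em offensive} if $|L(x)\cap L(y)\cap L(z)|\ge 2$. An edge is {\em dangerous} if it is heavy and lies in an offensive triangle.
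\end{definition}

The term ``offensive'' is taken from \cite{SR}. Our main result is the next theorem.

\begin{theorem}\label{main}
Assume $G$ is a $K_5$-minor-free graph and $L$ is a $4$-list assignment of $G$. If $|L(x)|\ge 5$ and $|L(y)|\ge 5$ for every dangerous edge $xy$, then $G$ is $L$-colourable.
\end{theorem}

Zhu's theorem is the case that $G$ is planar and has no heavy edge. If all lists have size five, we recover Thomassen's theorem and its extension to $K_5$-minor-free graphs by \v{S}krekovski \cite{Skr98}. None of these results is used in the proof. For lists of size four we obtain the following.

\begin{corollary}\label{cor}
Assume $G$ is a planar graph and $L$ is a $4$-list assignment of $G$ such that each triangle satisfies at least one of the following:
\begin{enumerate}
\item[(a)] any two of its lists have at most two common colours;
\item[(b)] its three lists have at most one common colour.
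\end{enumerate}
Then $G$ is $L$-colourable.
\end{corollary}

In Corollary \ref{cor}, adjacent vertices may have equal lists, and nothing is required of an edge that lies in no triangle. Section 3 shows that neither the bound in (a) nor the bound in (b) can be raised.

The proof builds on Zhu's version \cite{Zhu} of Thomassen's induction. From \cite{Zhu} we take the root edge with two permitted colourings, and the boundary vertex with two colours and a good primary neighbour. There are two new ingredients. One is a boundary edge carrying forbidden pairs of colours, which disposes of chords. The other is a third kind of good neighbour, which lets the induction pass a heavy edge. In handling the latter we colour a boundary path alternately with two colours, an idea used by Postle and Thomas \cite{PT} and, for a single edge, in \cite{SR}.

\section{The proof}

A {\em near-triangulation} is a $2$-connected plane graph $G$ whose bounded faces are triangles. Its outer cycle is denoted by $B(G)$. Vertices on $B(G)$ are {\em boundary vertices}, and the others are {\em interior vertices}.

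\begin{definition}
A {\em rooted near-triangulation} $(G,v_1v_2)$ is a near-triangulation $G$ together with an edge $v_1v_2$ of $B(G)$. We call $v_1,v_2$ the {\em roots}. For a non-root boundary vertex $v$, the first and the last neighbour of $v$ on the path $B(G)-v_1v_2$ are the {\em primary neighbours} of $v$.
\end{definition}

\begin{definition}
Assume $|L(v)|=2$. A neighbour $z$ of $v$ is {\em good} for $v$ if at least one of the following holds:
\begin{enumerate}
\item[(G1)] $L(v)\not\subseteq L(z)$;
\item[(G2)] $|L(z)|\ge 4$;
\item[(G3)] no common neighbour $t$ of $v$ and $z$ has $L(v)\subseteq L(t)$.
\end{enumerate}
\end{definition}

Conditions (G1) and (G3) survive when other vertices are deleted, or when lists other than $L(v)$ are made smaller.

\begin{definition}
A {\em configuration} consists of a rooted near-triangulation $(G,v_1v_2)$, a set $R$ of one or two ordered pairs of colours, and a list assignment $L$ in which $L(v_i)$ is the set of $i$th coordinates of the pairs in $R$. We require that
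\begin{enumerate}
\item[(V1)] every interior vertex has at least four colours, and at least five if it is an end of a dangerous edge;
\item[(V2)] no dangerous edge joins two vertices with exactly three colours each.
\end{enumerate}
We also require it to be of one of the following types.
\begin{enumerate}
\item[(A)] $|R|=1$, and all non-root boundary vertices have at least three colours.
\item[(B)] $|R|=2$, one non-root boundary vertex $v$ has exactly two colours and a good primary neighbour, and all other non-root boundary vertices have at least three colours.
\item[(C)] $|R|=2$, and all non-root boundary vertices have at least three colours. In addition, an edge $xy\ne v_1v_2$ of $B(G)$ and a set $F\subseteq L(x)\times L(y)$ are given. Either $|F|\le 1$, or $|L(x)|\ge 4$ and $F=\{(a,q),(b,q')\}$ with $a\ne b$.
\end{enumerate}
A {\em colouring} of the configuration is an $L$-colouring $f$ of $G-v_1v_2$ such that $(f(v_1),f(v_2))\in R$ and, for type (C), $(f(x),f(y))\notin F$.
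\end{definition}

The two colours of a pair in $R$ are allowed to be equal. A root has at most two colours, and an edge violating (V2) has equal lists at its ends. Whenever we change $R$, the lists of the roots change accordingly. Pairs of $F$ that use a colour no longer available are discarded.

In the two observations below, $G$ and $L$ belong to a configuration, $G'$ is a subgraph of $G$, and $L'(u)\subseteq L(u)$ for all $u\in V(G')$. An edge that is dangerous for $(G',L')$ is then dangerous for $(G,L)$.

\begin{observation}\label{valid}
Assume $G'$ is a rooted near-triangulation whose roots have at most two colours and whose interior vertices keep their lists. Call a non-root boundary vertex of $G'$ {\em exposed} if it is interior in $G$, and assume each exposed vertex loses at most one colour. Then exposed vertices have at least three colours, and (V1) holds for $(G',L')$. Moreover, (V2) can fail only at an edge joining two vertices of $B(G)$, one of whose lists has been reduced to size three.
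\end{observation}

Indeed, by (V1), an exposed end of a dangerous edge still has at least four colours.

\begin{observation}\label{good}
Assume $t$ is an interior vertex of $G$ that loses at most one colour, $yt\in E(G')$ and $|L'(y)|=2$. If $t$ is not good for $y$ in $(G',L')$, then $L(y)\cap L(t)=L'(y)$, and $t$ has lost a colour that is not in $L(y)$.
\end{observation}

\begin{proof}
As (G2) fails, $|L(t)|=4$ and $t$ has lost a colour $c$. As (G1) fails, $L'(y)\subseteq L(t)-\{c\}$. As (G3) also fails, $yt$ lies in an offensive triangle. By (V1), the edge $yt$ is not heavy for $L$. So $L(y)\cap L(t)=L'(y)$, and hence $c\notin L(y)$.
\end{proof}

\begin{theorem}\label{rooted}
Every configuration has a colouring.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Each case below is reduced to smaller graphs, or to an earlier case for the same graph. When we colour some vertices and delete them, it is understood that their colours are removed from the lists of their interior neighbours. Other lists change only as stated. Conditions (V1) and (V2) will follow from Observation \ref{valid}, and we discuss (V2) only when the list of a boundary vertex may be reduced to size three.

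First let $G$ be a triangle $v_1v_2v$. Type (A) is trivial. For type (B) with $L(v)=\{a,b\}$, both pairs of $R$ fail only if $R=\{(a,b),(b,a)\}$. Then all three lists are $\{a,b\}$ and $v$ has no good neighbour, a contradiction. For type (C) we may assume $F\ne\emptyset$ and $(x,y)=(v,v_1)$. Note that $|L(v)|\ge |F|+2$. If $(c_1,c_2)\in R$ fails, then $c_1$ is the second coordinate of every pair in $F$, and $L(v)$ consists of $c_1$, $c_2$ and the first coordinates of these pairs, all distinct. This determines $(c_1,c_2)$, so the other pair of $R$ extends.

From now on, $|V(G)|\ge 4$.

\Case{1} Some triangle $u_1u_2u_3$, possibly $B(G)$, has vertices inside it.

Deleting these vertices leaves a configuration of the same type, which has a colouring $f$. The deleted vertices together with $u_1,u_2$ induce a near-triangulation. Root it at $u_1u_2$ with the single pair $(f(u_1),f(u_2))$, and remove $f(u_3)$ from the lists of the non-root neighbours of $u_3$. This is a smaller configuration of type (A), and its colouring extends $f$ to $G$.

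\Case{2} $B(G)$ has a chord $uu'$.

The chord splits $G$ into near-triangulations $G_1$ and $G_2$, where $v_1v_2\in E(G_1)$. We root $G_2$ at $uu'$.

Assume first that the type is (A), or (B) with $v\in V(G_1)$, or (C) with $xy\in E(G_1)$. The restriction to $G_1$ is a configuration of the same type, since for type (B) the primary neighbours of $v$ do not change. Take a colouring $f$ of it. With the single pair $(f(u),f(u'))$, the graph $G_2$ is a configuration of type (A), so $f$ extends.

It remains to treat type (B) with $v\in V(G_2)-\{u,u'\}$, and type (C) with $xy\in E(G_2)$. In the former, $v$ has the same primary neighbours in $G_2$ as in $G$. Let $F_1$ be the set of pairs in $L(u)\times L(u')$ that do not extend to an $L$-colouring of $G_2-uu'$ (avoiding $F$, for type (C)). Taking any two pairs of $L(u)\times L(u')$ as root pairs makes $G_2$ a configuration, with two possible exceptions, up to interchanging $u$ and $u'$:
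\begin{itemize}
\item the type is (B), $L(v)=\{a,b\}$, and the good primary neighbour of $v$ is $u$, which satisfies only (G2);
\item the type is (C), $F=\{(a,q),(b,q')\}$ with $a\ne b$, and $x=u$.
\end{itemize}
Outside these exceptions, the induction hypothesis gives $|F_1|\le 1$.

In both exceptions $|L(u)|\ge 4$. Two root pairs that do not give colour $a$ to $u$ still make $G_2$ a configuration, because $u$ then satisfies (G1), or $(a,q)$ is discarded. So $F_1$ has at most one pair whose first coordinate is not $a$. Likewise it has at most one pair whose first coordinate is not $b$. Hence either $|F_1|\le 1$, or $F_1$ consists of two pairs with first coordinates $a$ and $b$.

Thus $G_1$, with the forbidden set $F_1$ on $uu'$, is always a configuration of type (C). It has a colouring, which extends to $G_2$ by the definition of $F_1$. This finishes Case 2.

\medskip
We now assume that neither Case 1 nor Case 2 applies. Then $B(G)$ is an induced cycle of length at least four. The ends of each edge of $B(G)$ have exactly one common neighbour, and it is an interior vertex. No boundary vertex is adjacent to both roots.

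Let $Q$ be a path in $B(G)$ that misses at least two vertices of $B(G)$. Call $Q$ {\em plain} if no interior vertex has two non-consecutive neighbours on $Q$. Paths with one or two vertices are plain. If $Q$ is plain, then going through the interior neighbours of its vertices in their natural order repeats no vertex. So these neighbours form a path, and $G-Q$ is a near-triangulation in whose boundary this path replaces $Q$. In particular, assume a single non-root boundary vertex $x$ is deleted, and $y$ is a non-root neighbour of $x$ on $B(G)$. Then the common neighbour of $x$ and $y$ is a primary neighbour of $y$ in $G-x$.

\begin{claim}\label{root}
Assume the type is (A) and $Q$ is the single vertex $v_2$, or the type is (B) and $Q$ is an edge $v_2v$ of $B(G)$. Let $y\ne v_1$ be the vertex next to $Q$ on $B(G)$, and let $(c_1,c_2)\in R$. Assume $Q$ has an $L$-colouring that gives $c_2$ to $v_2$, uses only colours of $L(y)$, and removes at most one colour from each interior list. Then the configuration has a colouring.
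\end{claim}

\begin{proof}[Proof of Claim \ref{root}]
Colour and delete $Q$, and reduce $L(y)$ to two colours different from that of its neighbour on $Q$. Call the new lists $L'$. Let $w$ be the common neighbour of $v_1$ and $v_2$, and root $G-Q$ at $v_1w$. One primary neighbour $t$ of $y$ is an interior vertex of $G$, possibly $w$. By Observation \ref{good}, $t$ is good for $y$ with respect to $L'$.

Choose distinct colours $c,c'\in L'(w)-\{c_1\}$. If $|L'(w)|\ge 4$, choose them so that $\{c,c'\}\ne L'(y)$. Take $(c_1,c)$ and $(c_1,c')$ as the root pairs. Then $t$ is still good: if $t=w$ satisfied (G2), it now satisfies (G1). We have a smaller configuration of type (B), and its colouring completes that of $Q$.
\end{proof}

\Case{3} The type is (A), with $R=\{(c_1,c_2)\}$.

Let $y\ne v_1$ be the neighbour of $v_2$ on $B(G)$. If $c_2\in L(y)$, apply Claim \ref{root}. Otherwise colour $v_2$ with $c_2$ and delete it. Root $G-v_2$ at $v_1w$, where $w$ is the common neighbour of $v_1$ and $v_2$, with one pair $(c_1,c)$ such that $c\in L(w)-\{c_1,c_2\}$. This is a smaller configuration of type (A).

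\Case{4} The type is (B), with $L(v)=\{a,b\}$.

The primary neighbours of $v$ are its two neighbours $y,z$ on $B(G)$.

\Case{4(i)} One of them, say $z$, satisfies (G1).

Let $c\in L(v)-L(z)$. If $y$ is a root with $L(y)=\{c\}$, then $y$ satisfies (G1) as well and $z$ is not a root; in that event we interchange $y$ and $z$, and choose $c$ anew. So we may assume $L(y)\ne\{c\}$. Colour $v$ with $c$ and delete it.

If $y$ is a root or $c\notin L(y)$, keep one pair of $R$ that does not give $c$ to $y$. The result has type (A). Otherwise reduce $L(y)$ to two colours other than $c$. As $c\in L(y)$, Observation \ref{good} shows that the common neighbour of $v$ and $y$ is good for $y$. The result has type (B).

\Case{4(ii)} Neither satisfies (G1), and one of them, say $z$, satisfies (G2).

Let $z'\ne v$ be the other neighbour of $z$ on $B(G)$. One of the two distinct sets $L(z)-\{a\}$ and $L(z)-\{b\}$ differs from $L(z')$. Replacing $L(z)$ by this set preserves (V2) and leads to Case 4(i).

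\medskip
In the rest of Case 4, we have $\{a,b\}\subseteq L(y)\cap L(z)$ and $|L(y)|,|L(z)|\le 3$, and we may assume that $z$ satisfies (G3). Let $s$ be the common neighbour of $v$ and $z$. By symmetry between $a$ and $b$, assume
\begin{equation}\label{eq1}
b\notin L(s).
\end{equation}

\Case{4(iii)} $z$ is a root, say $z=v_2$.

Then $L(z)=\{a,b\}$. Colour $z$ with $a$ and $v$ with $b$. By (\ref{eq1}), Claim \ref{root} applies.

\medskip
So assume $z$ is not a root, and write $\Lambda=L(z)=\{a,b,d\}$. Let $u_0=v,u_1=z,u_2,\ldots$ be the vertices of $B(G)$ in cyclic order, and let $r\ge 1$ be maximal such that $L(u_1)=\cdots=L(u_r)=\Lambda$. The path $Q=u_0u_1\cdots u_r$ contains no root, and so $u_{r+1}\neq y$. For $1\le m<r$, the edge $u_mu_{m+1}$ is heavy, and by (V2) it is not dangerous. Therefore
\begin{equation}\label{eq2}
|L(t)\cap\Lambda|\le 1\quad\text{if $t$ is adjacent to $u_m$ and $u_{m+1}$, where $1\le m<r$.}
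\end{equation}

\Case{4(iv)} $Q$ is plain.

There is a colour $\alpha\in\Lambda$ such that either $\alpha\notin L(u_{r+1})$, or $|L(u_{r+1})|\ge 4$ and $L(u_{r+1})-\{\alpha\}\ne L(u_{r+2})$. Indeed, if $\Lambda\subseteq L(u_{r+1})$, then the inclusion is strict by the choice of $r$, and at most one colour of $\Lambda$ is unsuitable. We colour $u_r$ with $\alpha$ and remove $\alpha$ from $L(u_{r+1})$. Since $u_r$ will be deleted, this does not violate (V2).

If $r=1$ and $\alpha=d$, delete only $u_1$. Then $s$ is a primary neighbour of $v$ satisfying (G1), and the result has type (B).

Otherwise, colour $u_0,\ldots,u_{r-1}$ alternately with $a$ and $b$ so that $Q$ is properly coloured, and delete $Q$. The vertices $u_0,u_1$ receive $a,b$ in some order. By (\ref{eq1}) and (\ref{eq2}), each interior vertex loses at most one colour. Let $\beta$ be the colour of $v$.

If $y$ is a root, then $L(y)=\{a,b\}$. Keeping the pair of $R$ that does not give $\beta$ to $y$, we obtain type (A).

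If $y$ is not a root, give it the list $L(y)-\{\beta\}$ of size two. One primary neighbour $t$ of $y$ in $G-Q$ is an interior vertex of $G$. If $t$ is good for $y$, we obtain type (B). Suppose it is not. By Observation \ref{good}, $\beta\notin L(t)$, and $t$ has lost a colour outside $L(y)$. This colour must be $d$, so $\alpha=d$. We may therefore interchange $a$ and $b$ on $u_0,\ldots,u_{r-1}$. After this change the reduced list of $y$ contains $\beta$. So $t$ satisfies (G1), and we obtain type (B).

\Case{4(v)} $Q$ is not plain.

Choose an interior vertex $t$ with neighbours $u_i,u_j$ on $Q$, where $j\ge i+2$, such that the cycle $D=tu_iu_{i+1}\cdots u_jt$ encloses as few faces as possible. Obtain the near-triangulation $G'$ from $G$ by deleting $u_{i+1},\ldots,u_{j-1}$ and all vertices inside $D$. Its lists $L'$ agree with $L$ except possibly at $t$, where there are two alternatives.
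\begin{enumerate}
\item[(I)] $t$ is adjacent to one of $u_{i+1},\ldots,u_{j-1}$. By minimality $j=i+2$, and there is no vertex inside $D$. By (\ref{eq2}) with $m=i+1$, we have $|L(t)\cap\Lambda|\le 1$. Let $L'(t)=L(t)-\Lambda$.
\item[(II)] $t$ is adjacent to none of them. Let $L'(t)=L(t)$.
\end{enumerate}

We first find a colouring $f$ of $G'$ from the lists $L'$, respecting $R$, such that $f(v)=b$ if $i=0$.

If $i\ge 1$, then $z$ or $t$ is a primary neighbour of $v$ in $G'$. The vertex $z$ satisfies (G3). If $t$ is adjacent to $v$, it satisfies (G1) under (I) and (G2) under (II). So $G'$ is a configuration of type (B), and $f$ exists.

If $i=0$, colour $v$ with $b$, delete it from $G'$, and remove $b$ from the lists of $t$ and the other neighbours of $v$ that are interior in $G$. The neighbours of $v$ in $G'$ form a path from $t$ to $y$ that meets $B(G')$ only at its ends, so $G'-v$ is a near-triangulation. Every exposed vertex, including $t$, has lost at most one colour in total. If $y$ is a root, keep the pair of $R$ that gives $a$ to $y$, and obtain type (A). Otherwise give $y$ the list $L(y)-\{b\}$, which has size two and contains $a$. The common neighbour $t'$ of $v$ and $y$ is a primary neighbour of $y$. If $t'=t$ and (I) holds, then $t'$ satisfies (G1). In all other situations $t'$ has lost no colour except possibly $b$, so it is good by Observation \ref{good}. We obtain type (B). Thus $f$ exists for $i=0$ as well.

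Now we extend $f$ to $G$. Colour $u_{i+1},\ldots,u_{j-1}$ greedily from $\Lambda$ so that $Q$ is properly coloured. This creates no conflict with $t$, and under (I) we are done.

Under (II), the cycle $D$ has no chord, and by minimality no vertex inside $D$ has two non-consecutive neighbours on $Q$. As for a plain path, the vertices inside $D$ that have a neighbour on $Q$ form a path. One of its ends is adjacent to $t$ and $u_i$, the other to $t$ and $u_j$, and hence the ends are distinct. So $t$ and the vertices inside $D$ induce a near-triangulation $H$, bounded by this path and $t$. Remove from the list of each vertex inside $D$ the colours of its neighbours on $Q$. Each vertex loses at most one colour, by (\ref{eq2}) and, when $i=0$, by (\ref{eq1}) and $f(v)=b$. Root $H$ at a boundary edge $tw$, with one pair $(f(t),c)$, where $c\ne f(t)$ is a remaining colour of $w$. This is a smaller configuration of type (A), and its colouring completes $f$.

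\Case{5} The type is (C).

\begin{claim}\label{two}
Assume $u$ is a non-root boundary vertex, $p\in L(u)$, $z$ is a neighbour of $u$ on $B(G)$, and $t$ is the common neighbour of $u$ and $z$. Then either $z$ becomes good for $u$ when $L(u)$ is replaced by a suitable $2$-subset of $L(u)-\{p\}$, or
\[
L(u)-\{p\}\subseteq L(z)\cap L(t)\quad\text{and}\quad p\notin L(z).
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{two}]
Assume no $2$-subset is suitable. The failure of (G1) and (G3) for all of them gives the inclusion, and the failure of (G2) gives $|L(z)|\le 3$. If $p\in L(z)$, then $L(u)=L(z)$ has size three and $uzt$ is offensive, contrary to (V2).
\end{proof}

If $F=\emptyset$, keep one pair of $R$ and use Case 3.

\Case{5(i)} $F=\{(p,q)\}$.

By symmetry, assume $x$ is not a root. Let $x'\ne y$ be its other neighbour on $B(G)$, and let $t$ be the common neighbour of $x$ and $y$. If some $2$-subset of $L(x)-\{p\}$ makes $x'$ or $y$ good for $x$, we use it as the list of $x$ and apply Case 4. So by Claim \ref{two} we may assume
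\[
p\notin L(x')\cup L(y)\quad\text{and}\quad L(x)-\{p\}\subseteq L(y)\cap L(t).
\]
Colour $x$ with $p$ and delete it. It remains to colour $G-x$ so that $y$ avoids $q$.

If $y$ is a root, then it has two colours by the inclusion above. Keep a pair of $R$ that does not give $q$ to $y$, and obtain type (A). Otherwise reduce $L(y)$ to two colours other than $q$. If $p\in L(t)$, then $xt$ is a heavy edge of the offensive triangle $xyt$, and so $|L(t)|\ge 5$. Hence $|L(t)-\{p\}|\ge 4$ whether or not $p\in L(t)$. So $t$ satisfies (G2), and we obtain type (B).

\Case{5(ii)} $F=\{(a,q),(b,q')\}$, where $a\ne b$ and $|L(x)|\ge 4$.

The edge $xy$ has to be properly coloured, so a forbidden pair with equal coordinates can be discarded. Thus we may assume $a\ne q$ and $b\ne q'$. Let $x'\ne y$ be the other neighbour of $x$ on $B(G)$. If $a$ or $b$ can be removed from $L(x)$ without violating (V2), we do so and apply Case 5(i). Hence, up to interchanging the two pairs, we may assume
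\[
|L(x)|=4,\qquad L(y)=L(x)-\{b\},\qquad L(x')=L(x)-\{a\}.
\]
In particular $y$ is not a root. If $q=q'$, remove $q$ from $L(y)$. Then $x$ is good for $y$ by (G2), and Case 4 applies. So assume $q\ne q'$.

Let $y'\ne x$ be the other neighbour of $y$ on $B(G)$. Suppose $y'$ is good for $y$ when $y$ has the list $L(y)-\{q\}$. Then remove $q$ from $L(y)$ and $b$ from $L(x)$. Both forbidden pairs disappear, and (V2) holds because $L(x)-\{b\}\ne L(x')$. So Case 4 applies again.

Otherwise $q\notin L(y')$, by Claim \ref{two}. Colour $y$ with $q$, delete it, and give $x$ the list $L(x)-\{a,q\}$ of size two. As $q\ne q'$, no forbidden pair can occur. As $q\in L(x)$, Observation \ref{good} shows that the common neighbour of $x$ and $y$ is good for $x$. We obtain a smaller configuration of type (B), and Theorem \ref{rooted} is proved.
\end{proof}

To deduce Theorem \ref{main} we use Wagner's theorem \cite{Wag}: every edge-maximal $K_5$-minor-free graph with at least four vertices can be built from plane triangulations and copies of a certain cubic graph $W$ on eight vertices, by repeatedly pasting two graphs along an edge or a triangle.

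\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Graphs with at most three vertices can be coloured greedily, and the hypothesis on $L$ passes to subgraphs. So it is enough to prove the following for every graph $T$ built as in Wagner's theorem.
\begin{quote}
If $G$ is a spanning subgraph of $T$, $L$ satisfies the hypothesis of Theorem \ref{main} on $G$, and $K$ is a clique of $T$ with $|K|\le 3$, then every $L$-colouring of $G[K]$ extends to $G$.
\end{quote}
This property is preserved by pasting: first extend the colouring to a part containing $K$, and then from the shared clique to the other part. It holds for $W$ by greedy colouring.

So let $T$ be a plane triangulation. After colouring further vertices greedily, we may assume that $K=\{u_1,u_2,u_3\}$ is a triangle of $T$. Its two sides can be treated separately, so assume that $K$ bounds the outer face and has a vertex inside it. Subdivide once each edge of $T$ that is neither in $G$ nor on the outer triangle. Then place a new vertex in each bounded face of length greater than three, and join it to all vertices of that face. Give each added vertex four colours that occur in no other list, and reduce each $L(u_i)$ to the colour of $u_i$.

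In the resulting near-triangulation, an offensive triangle contains no added vertex and no vertex of $K$, so it is a triangle of $G$. Hence (V1) holds. Delete $u_3$, remove its colour from the lists of its interior neighbours, and root the remaining graph at $u_1u_2$ with the given pair of colours. Every non-root vertex has at least three colours, and every end of a dangerous edge has at least four. So this is a configuration of type (A), and Theorem \ref{rooted} gives the required extension.
\end{proof}

\section{Some Remarks and Questions}

By Mirzakhani's example \cite{Mir}, ``at most two common colours'' in Corollary \ref{cor}(a) cannot be replaced by ``at most three''. The next example, built in the usual way around two vertices of large degree, shows two more limits. It is not enough in (a) to separate one pair of lists on each triangle, and ``at most one'' in (b) cannot be replaced by ``at most two''.

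\begin{proposition}\label{sharp}
There is a planar graph $G$ with a $4$-list assignment $L$ such that every triangle has an edge that is not heavy, and $G$ is not $L$-colourable. In particular, the lists of every triangle have at most two common colours.
\end{proposition}

\begin{proof}
Let $x_1x_2x_3$ be a triangular face, and let $c_1,c_2,c_3,a,b,d$ be distinct colours. Insert in the face a path $w_1w_2w_3w_4$ and a vertex $w_0$. Join both $w_0$ and $x_3$ to all four vertices of the path, and add the edges $w_0x_1$, $w_0x_2$, $w_1x_1$, $w_4x_2$. Let
\[
\begin{array}{ll}
L(w_0)=\{c_1,c_2,a,b\}, & L(w_1)=\{c_1,c_3,a,b\},\\[2pt]
L(w_4)=\{c_2,c_3,a,b\}, & L(w_2)=L(w_3)=\{c_3,a,b,d\}.
\end{array}
\]
Assume each $x_i$ has colour $c_i$. Then $w_0$ takes one of $a,b$, and both $w_1$ and $w_4$ take the other. This leaves only $d$ for the adjacent vertices $w_2$ and $w_3$. So the insertion excludes the colouring $(c_1,c_2,c_3)$ of the face.

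Take vertices $u,v$ with lists $\{1,2,3,4\}$ and $\{5,6,7,8\}$. For each $(i,j)\in L(u)\times L(v)$, add two new adjacent vertices $x,y$, both joined to $u$ and $v$ and both with the list $\{i,j,9,10\}$. Using colours $a,b,d\notin\{1,\ldots,10\}$, exclude $(i,9,10)$ on the face $uxy$ and $(j,10,9)$ on the face $vxy$. The resulting plane graph has no $L$-colouring. Its heavy edges form the edges $xy$ and the $5$-cycles $w_0w_1w_2w_3w_4$. These are pairwise vertex-disjoint, so no triangle has three heavy edges.
\end{proof}

Thus lists of size four suffice if no triangle has a heavy edge, and do not suffice if triangles may have two. We have not settled the case in between.

\begin{question}
Assume $G$ is planar and $L$ is a $4$-list assignment such that each triangle has at most one heavy edge. Must $G$ be $L$-colourable?
\end{question}

When all lists have size exactly four, a triangle with two heavy edges is offensive. So a positive answer would extend Corollary \ref{cor}. We also do not know whether the fifth colour in Theorem \ref{main} is needed at both ends of a dangerous edge.

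\begin{question}
Does Theorem \ref{main} remain true if each dangerous edge is only required to have one end with at least five colours?
\end{question}

Kumbhat, Moss and Stolee \cite{KMS} asked for the least $t$ such that planar graphs are colourable from every $4$-list assignment with $|L(x)\cup L(y)|\ge t$ on all edges, and showed that $6\le t\le 9$. A positive answer to the last question would give $t=6$. Finally, our method needs four colours at every interior vertex, and it does not decide \v{S}krekovski's question \cite{Skr01} whether planar graphs are $(3,1)$-choosable.

\end{document}
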